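\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\cC}{\mathcal C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vp}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}
\allowdisplaybreaks
\title{The exact discretization problem for coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the coherent states generated by any vector in any irreducible representation of a compact connected group can be sampled, without weights, to obtain an exactly tight frame. In dimension $n$ the frame may have any number $N\geq Cn^2$ of vectors, where $C$ is universal. The order $n^2$ cannot be improved for any nonabelian group, and the previous general bound was of order $n^4$. The result follows from a theorem on equal weight designs, which proves Kane's conjecture for invariant spaces with few low frequencies. We give applications to bosonic systems, covariant measurements, and flag manifolds.
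\end{abstract}

\maketitle

\section{Introduction}

\begin{defn}
Let $\pi$ be an irreducible unitary representation of a compact group $G$ on a complex Hilbert space $H$ of dimension $n$, and let $\psi\in H$ be a unit vector. The family $(\pi(g)\psi)_{g\in G}$ is the system of {\em coherent states} with {\em fiducial vector} $\psi$ \cite{P}. A {\em sampling} is a finite sequence $(\pi(g_i)\psi)_{i=1}^N$, where repetitions are allowed. It is a {\em tight frame} if
\begin{equation}\label{E:tight}
\frac1N\sum_{i=1}^N|\la x,\pi(g_i)\psi\ra|^2=\frac1n\|x\|^2\quad\textrm{for all }x\in H.
\end{equation}
\end{defn}

By Schur's lemma, \eqref{E:tight} holds if the average over the sample is replaced by the Haar integral. Thus the coherent states form a continuous tight frame. Ali, Antoine, and Gazeau \cite{AAG} asked when a continuous frame can be sampled to give a discrete one. Using the theorem of Marcus, Spielman, and Srivastava \cite{MSS}, Freeman and Speegle \cite{FS} proved that this is possible for every bounded continuous frame. Bownik \cite{Bo} later showed that in the tight case the ratio of the sampled frame bounds can be made arbitrarily close to $1$.

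These theorems give up the exact resolution of the identity. That property is what makes a frame its own dual, and what allows a finite family of states to define a quantum measurement. In infinite dimensions the loss can be unavoidable. If a measure $\nu$ on $\R^2$ makes the Gaussian coherent states tight, then the convolution of $\nu$ with a Gaussian is constant, and so $\nu$ is a multiple of Lebesgue measure. For compact connected groups, tight samplings exist by a theorem of Seymour and Zaslavsky \cite{SZ}. The {\em exact discretization problem} is to determine how large they have to be. Our main theorem solves it up to a universal constant.

\begin{thm}\label{T:main}
There is a universal constant $C$ with the following property. Let $\pi$ be an $n$-dimensional irreducible unitary representation of a compact connected group $G$. For every unit vector $\psi$ and every integer $N\geq Cn^2$ there are $g_1,\dots,g_N\in G$ such that $(\pi(g_i)\psi)_{i=1}^N$ is a tight frame.
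\end{thm}

Connectedness cannot be dropped. For a finite Heisenberg group acting on a standard basis vector, $N$ must be divisible by $n$. The order $n^2$ is needed for each nonabelian group, even if the vectors may be rescaled.

\begin{thm}\label{T:lower}
Let $G$ be a compact connected Lie group with $p\geq1$ positive roots. Then $G$ has systems of coherent states of arbitrarily large dimension $n$ for which every tight frame of the form $(c_i\pi(g_i)\psi)_{i=1}^N$ has $N\geq4^{-p}n^2$.
\end{thm}

If arbitrary scalars $c_i$ are allowed, then $n^2$ vectors suffice by Carath\'eodory's theorem. Weighted exact discretization is developed by Bartel, K\"ammerer, Pozharska, Sch\"afer, and Ullrich \cite{BKPSU}, who raise the question of equal weights. That question belongs to the theory of designs. Bondarenko, Radchenko, and Viazovska \cite{BRV} found spherical designs of optimal order, and their theorem was extended to algebraic manifolds in \cite{EMO} and to Riemannian manifolds in \cite{GG}. These results integrate all functions on a fixed manifold up to a given degree, with constants that depend on the manifold. For a general fiducial vector the manifold is essentially $G$ itself, and the resulting bound is too large. For $SU(2)$ it is of order $n^3$.

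The closest result in our generality is due to Kane \cite{K}. He proved that an $M$-dimensional invariant space of functions on a path connected homogeneous space has equal weight designs of every size $N>M(M-1)$. This gives Theorem \ref{T:main} with $n^4$ in place of $n^2$. Kane conjectured that $O(M)$ points suffice. Equivalently, in an $M$-dimensional real representation of a compact connected Lie group without nonzero fixed vectors, every orbit should contain $O(M)$ vectors with sum zero.

We obtain a bound in terms of the spectrum. Fix an $\mathrm{Ad}$-invariant inner product on the Lie algebra $\g$, with orthonormal basis $(X_a)$. The {\em Casimir operator} of a representation is $\Omega=-\sum_aX_a^2$. On a space of functions on $G$ it is the Laplacian.

\begin{thm}\label{T:zero}
For each $0<\alpha\leq1$ there is a constant $C_\alpha$ with the following property. Let a compact connected Lie group $G$ act orthogonally on a real Euclidean space $V$ without nonzero fixed vectors. Let $0<\lambda_1\leq\dots\leq\lambda_M$ be the eigenvalues of a Casimir operator on $V$. For every $v\in V$ and every integer
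$$N\geq C_\alpha\sum_{j=1}^M(\lambda_M/\lambda_j)^\alpha$$
there are $g_1,\dots,g_N\in G$ with $g_1v+\dots+g_Nv=0$.
\end{thm}

This proves Kane's conjecture whenever some fixed positive power of $\lambda_M/\lambda_j$ is bounded on average. The space may be an arbitrarily sparse part of the spectrum of $G$, and the constant does not depend on $G$. We do not prove the conjecture in full, as the bound is poor when the eigenvalues are spread evenly over many scales. To obtain Theorem \ref{T:main}, we show that such spreading never occurs in $\End(H)$ when $H$ is irreducible.

The proof of Theorem \ref{T:zero} does not use the topological degree arguments of \cite{BRV,K}. We begin with an exact identity among convex combinations of points of the orbit and round it infinitely many times. Each rounding error is absorbed by points which have not yet been rounded. The errors are controlled by ideas from the recent solution of the Koml\'os conjecture by Guo, Fang, and Lu \cite{GFL}, which builds on work of Banaszczyk \cite{Ba}. We quote one recent result without proof, the matrix extension of that solution due to Akbas and Sra \cite{AS}.

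Section \ref{S:app} contains applications and the proof of Theorem \ref{T:lower}. In Section \ref{S:samp} we construct balanced samples. Section \ref{S:lem} contains lemmas on rounding and on representations. We prove Theorems \ref{T:zero} and \ref{T:main} in Section \ref{S:disc}.

\section{Applications}\label{S:app}

\subsection{Bosonic systems}
The state space of $t$ bosons in $d$ modes is the symmetric power $\mathrm{Sym}^t(\C^d)$, on which $SU(d)$ acts irreducibly. Theorem \ref{T:main} gives the following.

\begin{cor}
For every unit vector $\psi\in\mathrm{Sym}^t(\C^d)$ and every $N\geq C\binom{t+d-1}{t}^2$ there are $U_1,\dots,U_N\in SU(d)$ such that $(U_i^{\otimes t}\psi)_{i=1}^N$ is a tight frame of $\mathrm{Sym}^t(\C^d)$.
\end{cor}

For fixed $d$ this bound has order $t^{2d-2}$, whereas the designs on $SU(d)$ provided by \cite{EMO,GG} have order $t^{d^2-1}$. In particular, $O(j^2)$ rotations of an arbitrary state of spin $j$ resolve the identity.

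\subsection{Covariant measurements}
A density matrix $\sigma$ on $H$ defines the covariant positive operator valued measure $n\,\pi(g)\sigma\pi(g)^*dg$. Theorem \ref{T:op} below discretizes several such measurements with the same nodes.

\begin{cor}
Let $\pi$ be as in Theorem \ref{T:main} and let $\sigma_1,\dots,\sigma_k$ be density matrices. For every $N\geq Ckn^2$ there are $g_1,\dots,g_N\in G$ such that, for each $l$, the positive operators $\frac nN\pi(g_i)\sigma_l\pi(g_i)^*$ sum to the identity.
\end{cor}

\subsection{Designs on flag manifolds}
Let $G$ be a compact connected Lie group. Let $H_\mu$ be the irreducible representation with highest weight $\mu$, and let $\psi_\mu$ be a unit highest weight vector. We use two standard facts. First, $\psi_\mu^{\otimes t}$ generates a copy of $H_{t\mu}$. Second, $B\in\End(H_\mu)$ is determined by its symbol
$$f_B(g)=\la Bg\psi_\mu,g\psi_\mu\ra,$$
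because the product of a highest and a lowest weight vector is cyclic in $H_\mu\otimes H_\mu^*$.

The orbit $X$ of the line $\C\psi_\mu$ is a flag manifold. Let $\mathcal P_t$ be the space of functions on $X$ given by polynomials of bidegree $(t,t)$ in a unit vector. Then $\mathcal P_t$ is the space of symbols of $\End(H_{t\mu})$, and so $\dim\mathcal P_t=(\dim H_{t\mu})^2$. A sampling of the orbit of $\psi_{t\mu}$ is tight exactly when its average integrates $\mathcal P_t$.

\begin{cor}
For every flag manifold $X$, every $t$, and every $N\geq C\dim\mathcal P_t$ there are $x_1,\dots,x_N\in X$ such that $\frac1N\sum_if(x_i)=\int_Xf$ for all $f\in\mathcal P_t$. The constant does not depend on $X$ or on its embedding.
\end{cor}

The same facts give the lower bound, by the argument of Delsarte, Goethals, and Seidel \cite{DGS}.

\begin{proof}[Proof of Theorem \ref{T:lower}]
Take $H=H_{2\mu}$ and $\psi=\psi_\mu\otimes\psi_\mu$, and suppose that $(c_ig_i\psi)_{i=1}^N$ is a tight frame. For $B\in\End(H_\mu)$ we have $|f_B(g)|^2=\la(B\otimes B^*)g\psi,g\psi\ra$. Hence $\sum_i|c_i|^2|f_B(g_i)|^2$ is a fixed positive multiple of $\int|f_B|^2dg$. The map $B\mapsto(f_B(g_i))_i$ is therefore injective, and $N\geq(\dim H_\mu)^2$. Weyl's dimension formula gives $n\leq2^p\dim H_\mu$, and it also shows that $n$ is unbounded as $\mu$ varies.
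\end{proof}

\section{Balanced samples}\label{S:samp}

We write $|\cdot|$ for the Euclidean norm and $y^{\otimes2}$ for the operator $\la\cdot,y\ra y$. Inequalities between symmetric operators are meant in the positive semidefinite order.

We will often use the following property of frame coefficients. Suppose that $S=\sum_jw_j^{\otimes2}\geq P$, where $P$ is positive definite. Then the linear map $c(y)=(\la S^{-1}y,w_j\ra)_j$ satisfies
\begin{equation}\label{E:coef}
y=\sum_jc_j(y)w_j\quad\textrm{and}\quad|c(y)|\leq|P^{-1/2}y|.
\end{equation}

The next statement is the existence part of \cite[Theorem 1.1]{AS}.

\begin{thm}[Akbas and Sra]\label{T:AS}
There is a universal constant $K\geq1$ with the following property. Let $(B_i)$ be a finite family of real symmetric matrices of the same size, and let $B_i^\circ$ be $B_i$ with its diagonal replaced by zero. Then there are signs $\vp_i=\pm1$ such that
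$$\Big\|\sum_i\vp_iB_i\Big\|\leq K\Big(\Big\|\sum_i(B_i^\circ)^2\Big\|+\max_i\tr B_i^2\Big)^{1/2}.$$
\end{thm}

Let $A_i$ be symmetric matrices, let $z_i$ be vectors, and take $B_i=A_i\oplus\mathrm{diag}(z_i)$. Since $\|\sum(A_i^\circ)^2\|\leq4\|\sum A_i^2\|$, we obtain signs for which both $\|\sum\vp_iA_i\|$ and $\|\sum\vp_iz_i\|_\infty$ are at most
\begin{equation}\label{E:AS}
K\Big(4\Big\|\sum_iA_i^2\Big\|+\max_i\big(\tr A_i^2+|z_i|^2\big)\Big)^{1/2}.
\end{equation}

We apply this by repeated halving, as is done for frames in \cite{NOU,FS}. In addition to a frame operator, we must control the sum of the sampled vectors, so that it can later be cancelled by positive combinations.

\begin{thm}\label{T:samp}
There is a universal constant $C_0$ with the following property. Let $\Gamma$ be a compact subset of the ball of radius $\sqrt M$ in $\R^M$, let $\cC=\conv\Gamma$, and let $m\geq M$. On a probability space, let
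\begin{enumerate}
\item $A$ be a random positive semidefinite matrix with $\E A\leq I$ and $\tr A\leq m$,
\item $x$ be a random point of $\Gamma$ with $\E x=0$ and $\E x^{\otimes2}=I$,
\item $b$ be a random point of $\cC$ with $\E b=0$.
\end{enumerate}
For every $0<\vp\leq1/2$ and every integer $N_0\geq C_0m/\vp^2$ there are outcomes $\omega_1,\dots,\omega_{N_0}$ such that
$$\Big\|\frac1{N_0}\sum_iA(\omega_i)-\E A\Big\|\leq\vp\quad\textrm{and}\quad-\frac1{N_0}\sum_ib(\omega_i)\in\cC.$$
\end{thm}

\begin{proof}
Replace $A$ by $A\oplus x^{\otimes2}$, which has trace at most $2m$. By (2), the origin is an interior point of $\cC$. The gauge $\|y\|_\cC=\inf\{t>0:y\in t\cC\}$ is thus finite, continuous, and subadditive, though it need not be even. For a finite list of outcomes, with averages denoted by bars, define the {\em defect} to be
$$d=\max\big\{\|\bar A-\E A\|,\ \|-\bar x\|_\cC,\ \|-\bar b\|_\cC\big\}.$$
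We show that a list of even length $L\geq m$ and defect $d\leq1/2$ has a sublist of length $L/2$ and defect at most $d+3\theta$, where $\theta=7K\sqrt{m/L}$.

Write $A_j,x_j,b_j$ for the values on the list. As $\sum x_j^{\otimes2}\geq(L/2)I$, the coefficient map \eqref{E:coef} of $(x_j)$ satisfies $|c(y)|^2\leq2|y|^2/L$. For $i\leq L/2$ put
$$A_i'=A_{2i-1}-A_{2i},\qquad z_i=L\big(c(x_{2i-1}-x_{2i}),\,c(b_{2i-1}-b_{2i})\big).$$
We have
$$\sum_i(A_i')^2\leq2\sum_jA_j^2\leq4m\sum_jA_j\leq6mL\,I.$$
Also, $\tr(A_i')^2\leq8m^2\leq8mL$ and $|z_i|^2\leq16mL$. Thus \eqref{E:AS} is at most $\theta L$. Keep the outcome $2i-1$ if $\vp_i=1$, and keep the outcome $2i$ otherwise.

The average of $A$ changes by at most $\theta$ in norm. Each of $-\bar x$ and $-\bar b$ changes by a vector of the form
$$\frac1L\sum_jc_jx_j=\frac1L\sum_j(\theta+c_j)x_j-\theta\bar x,\qquad|c_j|\leq\theta.$$
The gauge of such a vector is at most $2\theta+\theta d\leq3\theta$, as required.

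By the law of large numbers, for some $s$ there is a list of length $2^sN_0$ with defect at most $\vp/2$. We halve it $s$ times. The defect increases by at most $21K\sqrt{m/N_0}\sum_{k\geq1}2^{-k/2}$ in total, which is at most $\vp/2$ if $C_0$ is large. In particular, the defect stays at most $1/2$ throughout.
\end{proof}

We also need the simpler version without matrices. It is a standard consequence of the Koml\'os bound, in the manner of \cite{LSV}.

\begin{cor}\label{C:samp}
Let $z$ be a random vector in $\R^d$ with $|z|\leq\delta$. For every $N\geq1$ there are outcomes $\omega_1,\dots,\omega_N$ with $\|\sum_iz(\omega_i)-N\E z\|_\infty\leq3K\delta$.
\end{cor}

\begin{proof}
Start with a list of length $2^sN$ whose average is within $K\delta/N$ of $\E z$ in the supremum norm. By \eqref{E:AS} with $A_i=0$, a list of even length $L$ can be halved so that its average moves by at most $2K\delta/L$. Now sum over $L=2N,4N,\dots,2^sN$.
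\end{proof}

\section{Lemmas}\label{S:lem}

We begin with a form of the Koml\'os bound in which the number being rounded at each step may depend on the earlier signs. The proof adapts the splitting argument of Karingula and Lovett \cite{KL}, which simplifies that of \cite{GFL}.

\begin{lem}\label{L:round}
Let $z_1,\dots,z_k\in\R^d$ satisfy $|z_i|\leq\delta$, and let $\tau_i:\{-1,1\}^{i-1}\to[-\frac12,\frac12]$ be arbitrary functions. Then there are signs $\vp_1,\dots,\vp_k$ such that
$$\Big\|\sum_{i=1}^k\big(\vp_i-\tau_i(\vp_1,\dots,\vp_{i-1})\big)z_i\Big\|_\infty\leq101\,\delta.$$
\end{lem}

\begin{proof}
By scaling, we assume that $\delta=1/101$. Let $p$ be a Borel probability density on $\R^d\times\{0,1\}^r\subset\R^{d+r}$ with bounded support and mean $\bar p$. Regard $z_i$ as the vector $(z_i,0)$, and suppose that
\begin{equation}\label{E:shift}
\|p(\cdot+8z_i)-p\|_1\leq1/4\quad\textrm{for all }i\leq k.
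\end{equation}
We prove by induction on $k$, for all $r$ and $p$ at once, that there are signs with
$$\bar p+\sum_{i\leq k}(\vp_i-\tau_i)z_i\in\conv\{p>0\}.$$
For $k=0$ this says that a mean lies in the convex hull of a set of full measure.

For $k\geq1$, write $z=z_k$ and define a density with one more binary coordinate by
\begin{align*}
p'(x,0)&=\tfrac12\max\{p(x+4z),p(x-4z)\},\\
p'(x,1)&=\tfrac12\min\{p(x+4z),p(x-4z)\}.
\end{align*}
Its mean is $(\bar p,\beta)$, where $\beta\geq7/16$ by \eqref{E:shift}. Sorting a pair of numbers is an $\ell_1$ contraction, so $p'$ also satisfies \eqref{E:shift}. By induction there are signs $\vp_1,\dots,\vp_{k-1}$ such that $(y,\beta)$ is a convex combination of points of $\{p'>0\}$, where $y=\bar p+\sum_{i<k}(\vp_i-\tau_i)z_i$. The points with last coordinate $1$ have total weight $\beta$ in this combination.

If $p'(x,0)>0$ then $p$ is positive at one of the points $x\pm4z$. If $p'(x,1)>0$ then $p$ is positive at both. Moving the points accordingly, we find a number $a$ with $|a|\leq4(1-\beta)$ such that
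$$y+tz\in\conv\{p>0\}\quad\textrm{for all }t\in[a-4\beta,a+4\beta].$$
If $a\geq0$ then this interval contains $[\frac12,\frac32]$, and hence it contains $1-\tau_k$. If $a<0$ then it contains $-1-\tau_k$. This completes the induction.

Finally, let $r=0$ and $p(x)=\prod_j\cos^2(\pi x_j/2)$ on $[-1,1]^d$. Then $\|\partial_z\sqrt p\|_2=\frac\pi2|z|$, so that
$$\|p(\cdot+z)-p\|_1\leq2\|\sqrt p(\cdot+z)-\sqrt p\|_2\leq\pi|z|.$$
As $8\pi/101<1/4$, condition \eqref{E:shift} holds. Since $\bar p=0$, the lemma follows.
\end{proof}

The next lemma is the source of exactness. For a curve $\gamma_i$ and an interval $\Delta$ with left half $\Delta^-$ and right half $\Delta^+$, let $b_i(\Delta)$ be the average of $\gamma_i$ over $\Delta$. Put $w_i(\Delta)=\frac12(b_i(\Delta^+)-b_i(\Delta^-))$, so that $b_i(\Delta^\pm)=b_i(\Delta)\pm w_i(\Delta)$.

\begin{lem}\label{L:bisect}
Let $I_0$ and $I_0'$ be disjoint finite sets. For $i\in I_0\cup I_0'$, let $\gamma_i:\Delta_0\to\R^M$ be a $C^1$ curve on a compact interval $\Delta_0$. Suppose that $P$ is positive definite, that $|P^{-1/2}\gamma_i'(t)|\leq1/404$ for all $i$ and $t$, and that
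\begin{equation}\label{E:uniform}
\sum_{i\in E}\min_{t\in\Delta_0}\la f,\gamma_i'(t)\ra^2\geq\la Pf,f\ra\quad\textrm{for all }f\in\R^M\textrm{ and }E\in\{I_0,I_0'\}.
\end{equation}
Then for every $(c_i)\in[-\frac12,\frac12]^{I_0}$ there are $t_i\in\Delta_0$ such that
$$\sum_{i\in I_0\cup I_0'}\gamma_i(t_i)=\sum_{i\in I_0\cup I_0'}b_i(\Delta_0)+\sum_{i\in I_0}c_iw_i(\Delta_0).$$
\end{lem}

\begin{proof}
If $\Delta\subseteq\Delta_0$ has length $\ell$, then $w_i(\Delta)$ is $\ell/4$ times a weighted average of $\gamma_i'$. Thus $|P^{-1/2}w_i(\Delta)|\leq\ell/1616$. By \eqref{E:uniform} and the mean value theorem, we also have $\sum_{i\in E}w_i(\Delta_i)^{\otimes2}\geq(\ell/4)^2P$ whenever the intervals $\Delta_i$, $i\in E$, all have length $\ell$.

Let $y$ be the vector which we wish to represent. We maintain an identity
\begin{equation}\label{E:state}
y=\sum_{i\in E\cup F}b_i(\Delta_i)+\sum_{i\in E}c_iw_i(\Delta_i),\qquad|c_i|\leq\tfrac12.
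\end{equation}
Here $\{E,F\}=\{I_0,I_0'\}$, the intervals indexed by $E$ have a common length $\ell$, and those indexed by $F$ have common length $\ell$ or $\ell/2$. Initially $E=I_0$ and $\Delta_i=\Delta_0$ for all $i$.

By \eqref{E:coef}, for each $i\in E$ there is $z_i\in\R^F$ with $|z_i|\leq1/202$ and
$$w_i(\Delta_i)=\sum_{j\in F}z_i(j)w_j(\Delta_j).$$
Lemma \ref{L:round} with $\tau_i=c_i$ gives signs for which $c'=-\sum_{i\in E}(\vp_i-c_i)z_i$ lies in $[-\frac12,\frac12]^F$. Then
$$y=\sum_{i\in E}b_i(\Delta_i^{\vp_i})+\sum_{j\in F}b_j(\Delta_j)+\sum_{j\in F}c_j'w_j(\Delta_j).$$
This is \eqref{E:state} with the intervals of $E$ halved and the roles of $E$ and $F$ exchanged. We repeat the step indefinitely. The intervals with index $i$ shrink to a point $t_i$, and passing to the limit in \eqref{E:state} gives $y=\sum_i\gamma_i(t_i)$.
\end{proof}

We now turn to representations. The Casimir operator $\Omega$ commutes with $G$, and it commutes with every operator that commutes with $G$.

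\begin{lem}\label{L:moments}
Let a compact connected Lie group $G$ act orthogonally on $V$. Let $Y$ be a standard Gaussian vector in $\g$, and let $U$ be independent of $Y$ and uniform on $[0,1]$. For $s>0$ put $h=\exp(sUY)$ and $\Theta=\min(I,s^2\Omega)$. Then for every $z\in V$,
\begin{gather}
\E|Yz|^2=\la\Omega z,z\ra,\quad\E|Yz|^4\leq3\la\Omega z,z\ra^2,\quad\E|Y^2z|^2\leq3\la\Omega^2z,z\ra,\label{E:mom1}\\
\tfrac1{84}\la\Theta z,z\ra\leq\E|hz-z|^2\leq\big(\E|hz-z|^4\big)^{1/2}\leq4\la\Theta z,z\ra.\label{E:mom2}
\end{gather}
\end{lem}

\begin{proof}
The first two statements hold because $|Yz|^2$ is a nonnegative quadratic form in $Y$ with trace $\la\Omega z,z\ra$. By Wick's formula,
$$\E|Y^2z|^2=2\la\Omega^2z,z\ra+\sum_{a,b}\la X_aX_bz,X_bX_az\ra.$$
The last sum is at most $\sum_{a,b}|X_aX_bz|^2=\la\Omega^2z,z\ra$, which proves \eqref{E:mom1}.

Both $|hz-z|^2$ and $\la\Theta z,z\ra$ are additive over the eigenspaces of $\Omega$. By the triangle inequality in $L_2$, it suffices to prove \eqref{E:mom2} when $|z|=1$ and $\Omega z=\lambda z$. The upper bound follows from $|hz-z|\leq\min(2,s|Yz|)$.

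For the lower bound, let $\xi$ be a real random variable whose law, given $Y$, is the spectral measure of $iY$ at $z$. Then $\E\xi^2=\lambda$ and $\E\xi^4\leq3\lambda^2$. The Paley--Zygmund inequality gives $\Pp(\xi^2\geq\lambda/2)\geq1/12$. Writing $\sinc x=(\sin x)/x$, we have $1-\sinc x\geq\frac17\min(1,x^2)$. Therefore
$$\E|hz-z|^2=2\,\E\big(1-\sinc(s\xi)\big)\geq\tfrac1{84}\min(1,s^2\lambda).\qedhere$$
\end{proof}

The last two lemmas show that $\End(H)$ has few low frequencies.

\begin{lem}\label{L:simple}
Let $\g$ be a compact simple Lie algebra, with minus the Killing form as its inner product. Let $H$ be a nontrivial irreducible representation with dimension $n$ and Casimir eigenvalue $c$. For every $s>0$, the Casimir operator on $\End(H)$ has at most $17n^2\sqrt{s/c}$ eigenvalues in $(0,s]$, counted with multiplicity.
\end{lem}

\begin{proof}
Sums and products over $\beta$ run over the positive roots. Let $\rho=\frac12\sum\beta$ and let $\theta$ be the highest root. The Casimir eigenvalue for the highest weight $\nu$ is $c(\nu)=|\nu+\rho|^2-|\rho|^2$. In our normalization, $c(\theta)=1$ and $\sum(x,\beta)^2=|x|^2/2$ for all $x$. In particular, $(\rho,\beta)\leq(\rho,\theta)\leq1/2$.

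If $\nu\neq0$ is dominant and integral, then $(\nu,\beta)\geq|\beta|^2/2$ for some $\beta$. Hence $|\nu|\geq|\theta|/(2\sqrt3)$, and
\begin{equation}\label{E:gap}
c(\nu)\geq\sum(\nu,\beta)\geq\frac{\sum(\nu,\beta)^2}{|\nu||\theta|}=\frac{|\nu|}{2|\theta|}>\frac17.
\end{equation}
We may therefore assume that $s\geq1/7$.

Let $Z_\nu=2(\xi,\rho)$, where $\xi$ is a weight of the irreducible representation with highest weight $\nu$, chosen with probability proportional to its multiplicity. Weyl's character and denominator formulas give
$$\E e^{itZ_\nu}=\prod\frac{\sinc(t(\nu+\rho,\beta))}{\sinc(t(\rho,\beta))}\quad\textrm{for }|t|\leq\pi.$$
Expanding at $t=0$, we obtain
\begin{equation}\label{E:var}
\E Z_\nu^2=\frac13\sum\big((\nu+\rho,\beta)^2-(\rho,\beta)^2\big)=\frac{c(\nu)}6.
\end{equation}

Put $F(x)=(\sinc x)^{-2}\in[1,\infty]$. Suppose that $0\leq y\leq\pi/2$ and $x\geq y$. Then $F(y)\leq\pi^2/4$, and we claim that $F(x)-F(y)\geq(x^2-y^2)/3$. For $x<\pi$ this holds because the power series $F(x)=1+x^2/3+\cdots$ has nonnegative coefficients. For $x\geq\pi$ it holds because $F(x)\geq x^2$. It follows that $F(x)/F(y)\geq1+(x^2-y^2)/8$.

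Let $Z$ be the random variable attached to $H$. Multiplying the last inequality over the positive roots gives
$$|\E e^{itZ}|^2\leq(1+ct^2/16)^{-1}\quad\textrm{for }|t|\leq\pi.$$
Let $Z'$ be an independent copy of $Z$, and let $T=s^{-1/2}<\pi$. We use Fej\'er's kernel, as in Esseen's inequality. Since $\sinc^2(1/2)>0.9$,
\begin{align*}
0.9\,T\,\Pp(|Z-Z'|\leq\sqrt s)&\leq T\,\E\sinc^2\big(T(Z-Z')/2\big)\\
&=\int_{-T}^T\Big(1-\frac{|t|}T\Big)|\E e^{itZ}|^2dt\leq\frac{4\pi}{\sqrt c}.
\end{align*}
The weights of $\End(H)$ are the differences of weights of $H$. So at most $14n^2\sqrt{s/c}$ of them satisfy $|2(\xi,\rho)|\leq\sqrt s$. On the other hand, consider an irreducible component of $\End(H)$ with Casimir eigenvalue at most $s$. By \eqref{E:var} and Chebyshev's inequality, at least $5/6$ of its weights satisfy that inequality. As $14\cdot\frac65<17$, the lemma follows.
\end{proof}

\begin{lem}\label{L:spectrum}
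There is a universal constant $C_1$ with the following property. Let $G\subseteq U(H)$ be a closed connected subgroup which acts irreducibly, with $n=\dim H\geq2$. Let $G$ act by conjugation on the space $V$ of traceless Hermitian operators. Then for a suitable invariant inner product on $\g$, the Casimir eigenvalues on $V$ satisfy
$$\sum_j(\lambda_M/\lambda_j)^{1/8}\leq C_1n^2.$$
\end{lem}

\begin{proof}
The center of $\g$ acts by scalars. If $\g_1,\dots,\g_r$ are the simple ideals of $\g$, then $H=H_1\otimes\dots\otimes H_r$, where $H_i$ is a nontrivial irreducible representation of $\g_i$. Scale the inner product on $\g_i$ so that its Casimir eigenvalue on $H_i$ is $1$.

A uniformly chosen Casimir eigenvalue on $\End(H)$ then has the law of $\Lambda=\Lambda_1+\dots+\Lambda_r$, where the $\Lambda_i$ are independent and $\Lambda_i$ is a uniformly chosen eigenvalue on $\End(H_i)$. By Schur's lemma, the eigenvalues on $V$ are the nonzero values of $\Lambda$.

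Expanding $-\sum_a(X_a\otimes I+I\otimes\bar X_a)^2$ shows that $0\leq\Lambda_i\leq4$. It also shows that $\E\Lambda_i=2$, as the $X_a$ are traceless. Hence $\Pp(\Lambda_i\geq1)\geq1/3$, and Hoeffding's inequality gives $\Pp(\Lambda\leq r/6)\leq e^{-r/18}$. If $0<\Lambda\leq ur$, then some $\Lambda_i$ lies in $(0,ur]$. By Lemma \ref{L:simple}, for $0<u\leq1/6$ we have
$$\Pp(0<\Lambda\leq ur)\leq\min\big\{17r^{3/2}u^{1/2},\,e^{-r/18}\big\}\leq\sqrt{17}\,r^{3/4}e^{-r/36}u^{1/4}.$$
The coefficient of $u^{1/4}$ is bounded independently of $r$. Thus $\E[(4r/\Lambda)^{1/8};\Lambda>0]$ is bounded by a universal constant. As $\lambda_M\leq4r$, the lemma follows.
\end{proof}

\section{Coherent states and the exact discretization problem}\label{S:disc}

The proof of Theorem \ref{T:zero} uses three kinds of points. Points of the first kind move along short curves, and by Lemma \ref{L:bisect} their sums fill a convex set. This set is thin in the directions of low frequency. Points of the second kind choose between two positions, and they correct the low frequencies one scale at a time. Points of the third kind cancel the mean positions of all the others.

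\begin{proof}[Proof of Theorem \ref{T:zero}]
We may assume that $v\neq0$. Passing to the span of $Gv$ does not increase the sum in the statement, so we assume that $Gv$ spans $V$. The positive definite operator $\int(gv)^{\otimes2}dg$ commutes with $G$. After applying its inverse square root to $v$, we have
$$\int gv\,dg=0\quad\textrm{and}\quad\int(gv)^{\otimes2}dg=I.$$
Consequently $\la Sv,v\ra=\tr S$ for every $S$ which commutes with $G$, and in particular $|v|^2=M$. We put $\Gamma=Gv$ and $\cC=\conv\Gamma$, and we scale the inner product on $\g$ so that $\lambda_M=1$.

Fix the constants
$$a=\tfrac1{600},\qquad q=\tfrac a{40},\qquad\eta=\sqrt q,\qquad T=4\cdot10^7,\qquad R=q^{-1/\alpha}.$$
Write $V=V_1\oplus\dots\oplus V_J$, where $V_j$ is the spectral subspace of $\Omega$ for $(R^{-j},R^{1-j}]$. Let $P_k$ be the projection onto $\bigoplus_{j\geq k}V_j$, and let $Q$ act as $q^j$ on $V_j$. For $0\leq k\leq J$, let $\Theta_k=\min(I,R^k\Omega)$. These operators commute with each other and with $G$. We have $\Theta_0=\Omega$ and $\Theta_k\leq R\Theta_{k-1}$, and $\Theta_k$ is the identity on $V_j$ for $j\leq k$. The number $D=\tr Q^{-1}$ satisfies
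$$M\leq D\leq q^{-1}\sum_j\lambda_j^{-\alpha}.$$

Let $N_0=\lceil C_2RD\rceil$. We take the universal constant $C_2$ so large that
\begin{equation}\label{E:delta}
N_0\geq C_0TD(32/a)^2\quad\textrm{and}\quad\delta:=\Big(\frac{4RTD}{aN_0}\Big)^{1/2}\leq\min\Big\{\frac1{404},\frac1{12K}\Big\}.
\end{equation}
It suffices to prove that $0$ is a sum of $N$ points of $\Gamma$ for every $N\geq2N_0$.

We first define a random vector $u$ at each level $0\leq k\leq J$. Let $Y$ and $U$ be as in Lemma \ref{L:moments}, and let $g$ be independent of them and Haar distributed. At level $0$ we put $\gamma(t)=g\exp(tY)v$ and $u=\gamma'(0)$, and we condition on the event
\begin{equation}\label{E:ev0}
|\Omega^{-1/2}Yv|^2+|\Omega^{-1/2}Y^2v|^2\leq TD.
\end{equation}
At level $k\geq1$ we put $h=\exp(R^{k/2}UY)$ and $u=ghv-gv$, and we condition on the event
\begin{equation}\label{E:evk}
|(Q\Theta_k)^{-1/2}(hv-v)|^2\leq TD.
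\end{equation}

\begin{claim}\label{C:cov}
At each level $k$ we have $\frac1{100}\Theta_k\leq\E u^{\otimes2}\leq5\Theta_k$. At level $0$ we also have $\E\gamma''(t)^{\otimes2}\leq4\Omega$ for all $t$.
\end{claim}

\renewcommand{\qedsymbol}{$\blacksquare$}
\begin{proof}[Proof of Claim \ref{C:cov}]
By Lemma \ref{L:moments}, the left sides of \eqref{E:ev0} and \eqref{E:evk} have mean at most $4D$ before conditioning. So each event fails with probability at most $10^{-7}$.

Fix $f\in V$. The operator $F=\int(g^{-1}f)^{\otimes2}dg$ commutes with $G$, and $\int\la f,gy\ra^2dg=|F^{1/2}y|^2$ for all $y\in V$. Put $z=F^{1/2}v$. Then
$$\la\Theta_kz,z\ra=\int\la\Theta_k^{1/2}f,gv\ra^2dg=\la\Theta_kf,f\ra.$$
For $k\geq1$, the average of $\la f,u\ra^2$ over $g$ is $|hz-z|^2$. By \eqref{E:mom2} and Cauchy--Schwarz, the discarded event contributes at most $4\cdot10^{-7/2}\la\Theta_kz,z\ra$ to the mean of this quantity. Since $\frac1{84}-4\cdot10^{-7/2}>\frac1{100}$, the lower bound follows. Conditioning increases the mean by a factor of at most $(1-10^{-7})^{-1}$, which gives the upper bound.

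At level $0$, the averages of $\la f,u\ra^2$ and $\la f,\gamma''(t)\ra^2$ over $g$ are $|Yz|^2$ and $|Y^2z|^2$. We argue in the same way, using \eqref{E:mom1} and $\Omega^2\leq\Omega$.
\end{proof}

Next we choose a random {\em type} in $\{0,0',1,\dots,J\}$. The types $0$ and $0'$ each have probability $\kappa$, and a type $k\geq1$ has probability $\kappa q^k$. The normalizing constant satisfies $\frac13\leq\kappa\leq\frac12$. Given the type, we draw the random objects of the corresponding level, using level $0$ for both $0$ and $0'$.

Put $x=gv$ and $\Delta_0=[-\eta,\eta]$. For the types $0$ and $0'$, let $b=b(\Delta_0)$ and $w=w(\Delta_0)$ be the vectors attached to $\gamma$ before Lemma \ref{L:bisect}. For a type $k\geq1$, let $b=\frac12(ghv+gv)$ and $w=u/2$, so that $b\pm w\in\Gamma$. In all cases $b\in\cC$, and $\E b=0$.

Let $A$ be the direct sum of the following blocks. Each block is zero unless the type is as stated.
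\begin{enumerate}
\item Two blocks $(\Omega^{-1/2}u)^{\otimes2}$, one for type $0$ and one for type $0'$.
\item One block $\frac1{2\eta}\int_{\Delta_0}(\Omega^{-1/2}\gamma''(t))^{\otimes2}dt$, shared by the types $0$ and $0'$.
\item For each $k\geq1$, a block $q^{-k}(\Theta_k^{-1/2}P_ku)^{\otimes2}$ for type $k$.
\item One block shared by all types $k\geq1$, equal to $(Q^{-1/2}(I-P_k)u)^{\otimes2}$ for type $k$.
\end{enumerate}
By \eqref{E:ev0} and \eqref{E:evk}, we have $\tr A\leq TD$. By Claim \ref{C:cov}, we have $\E A\leq4I$. The same claim shows that the blocks in (1) have mean at least $2aI$, and that the $k$th block in (3) has mean at least $2aP_k$. The block in (4) has mean at most
$$5\kappa\sum_kq^kQ^{-1}(I-P_k)\leq5qI=\tfrac a8I.$$

Apply Theorem \ref{T:samp} to $(A/4,x,b)$ with $m=TD$ and $\vp=a/32$. We obtain $N_0$ outcomes, which we divide by type into index sets $I_0,I_0',I_1,\dots,I_J$. They satisfy $-\sum_ib_i\in N_0\cC$, together with
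\begin{align}
\sum_{i\in E}u_i^{\otimes2}&\geq aN_0\Omega\qquad\textrm{for }E\in\{I_0,I_0'\},\label{E:s1}\\
\sum_{i\in I_0\cup I_0'}\frac1{2\eta}\int_{\Delta_0}\gamma_i''(t)^{\otimes2}dt&\leq5N_0\Omega,\label{E:s2}\\
\sum_{i\in I_k}(P_ku_i)^{\otimes2}&\geq aN_0q^k\Theta_kP_k\qquad\textrm{for }k\geq1,\label{E:s3}\\
\sum_{k\geq1}\sum_{i\in I_k}((I-P_k)u_i)^{\otimes2}&\leq\tfrac a4N_0Q.\label{E:s4}
\end{align}

\begin{claim}\label{C:curves}
The curves $(\gamma_i)_{i\in I_0\cup I_0'}$ satisfy the hypotheses of Lemma \ref{L:bisect} with $P=\frac a4N_0\Omega$.
\end{claim}

\begin{proof}[Proof of Claim \ref{C:curves}]
For $t\in\Delta_0$ and $f\in V$, Cauchy--Schwarz gives
$$\la f,\gamma_i'(t)\ra^2\geq\tfrac12\la f,u_i\ra^2-\eta\int_{\Delta_0}\la f,\gamma_i''(s)\ra^2ds.$$
By \eqref{E:s1} and \eqref{E:s2}, the left side of \eqref{E:uniform} is at least
$$(\tfrac a2-10\eta^2)N_0\la\Omega f,f\ra=\la Pf,f\ra.$$
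Also, $|\Omega^{-1/2}\gamma_i'(t)|$ does not depend on $t$. Hence $|P^{-1/2}\gamma_i'(t)|^2\leq4TD/(aN_0)\leq\delta^2$ by \eqref{E:ev0}.
\end{proof}

\begin{claim}\label{C:prefix}
For $0\leq k\leq J$ we have $\sum_{i\in I_0\cup\dots\cup I_k}w_i^{\otimes2}\geq\frac a{16}N_0Q\Theta_k$.
\end{claim}

\begin{proof}[Proof of Claim \ref{C:prefix}]
For $k=0$, the first paragraph of the proof of Lemma \ref{L:bisect} gives the lower bound $(\eta/2)^2P=\frac a{16}N_0q\Omega$. This suffices because $Q\leq qI$.

Now let $k\geq1$ and $f\in V$. For $i\in I_l$ with $1\leq l\leq k$, the vector $(I-P_l)u_i$ lies in the range of $I-P_k$. Thus
$$\la f,u_i\ra^2\geq\tfrac12\la f,P_lu_i\ra^2-\la(I-P_k)f,(I-P_l)u_i\ra^2.$$
We sum over these $i$ and apply \eqref{E:s3} and \eqref{E:s4} to get
$$\sum_{i\in I_1\cup\dots\cup I_k}u_i^{\otimes2}\geq\frac a2N_0\sum_{l=1}^kq^l\Theta_lP_l-\frac a4N_0Q(I-P_k).$$
On $V_j$, the term with $l=\min(j,k)$ shows that $\sum_{l\leq k}q^l\Theta_lP_l\geq Q\Theta_k$. We also have $Q(I-P_k)\leq Q\Theta_k$. The right side is therefore at least $\frac a4N_0Q\Theta_k$, and the claim follows since $w_i=u_i/2$.
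\end{proof}
\renewcommand{\qedsymbol}{$\square$}

Put $I_+=I_1\cup\dots\cup I_J$ and $I_*=I_0\cup I_+$. Let $i\in I_k$ with $k\geq1$. By \eqref{E:evk} and $\Theta_k\leq R\Theta_{k-1}$, we have $|(Q\Theta_{k-1})^{-1/2}w_i|^2\leq RTD/4$. Claim \ref{C:prefix} and \eqref{E:coef} then give a vector $z_i\in\R^{I_*}$, supported on $I_0\cup\dots\cup I_{k-1}$, such that
\begin{equation}\label{E:z}
w_i=\sum_{j\in I_*}z_i(j)w_j\quad\textrm{and}\quad|z_i|\leq\delta.
\end{equation}
Similarly, $\Theta_J=I$ and $|Q^{-1/2}y|^2=D$ for all $y\in\Gamma$. So the coefficient map $c$ of the frame $(w_j)_{j\in I_*}$ satisfies $|c(y)|\leq\delta$ on $\Gamma$.

We now choose the points of the third kind. Let $N\geq2N_0$. As $0\in\cC$, we have $-\sum_ib_i\in(N-N_0)\cC$. Thus there is a random point $y\in\Gamma$ with $(N-N_0)\E y=-\sum_ib_i$. Applying Corollary \ref{C:samp} to $c(y)$, we find $y_1,\dots,y_{N-N_0}\in\Gamma$ and $r\in\R^{I_*}$ with
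\begin{equation}\label{E:bank}
\sum_ly_l+\sum_ib_i=\sum_{j\in I_*}r_jw_j\quad\textrm{and}\quad\|r\|_\infty\leq3K\delta\leq\tfrac14.
\end{equation}

Next we choose the points of the second kind. Order $I_+$ by decreasing level. For signs $(\vp_i)_{i\in I_+}$, consider the vector
$$e=-r-\sum_{i\in I_+}(\vp_i-\tau_i)z_i\in\R^{I_*},$$
where $\tau_i$ is the point of $[-\frac12,\frac12]$ nearest to $e_i$. By the support condition on the vectors $z_i$, the coordinate $e_j$ involves only indices of higher level than $j$. So the definition is recursive, and each $\tau_j$ is a function of the earlier signs. By Lemma \ref{L:round} and \eqref{E:delta}, there are signs for which
$$\|e\|_\infty\leq\tfrac14+101\delta\leq\tfrac12.$$
For these signs, $\tau_i=e_i$ for all $i\in I_+$. We multiply the $j$th coordinate of the equation defining $e$ by $w_j$ and sum over $j$. By \eqref{E:z}, this gives
$$\sum_{j\in I_*}r_jw_j+\sum_{i\in I_+}\vp_iw_i+\sum_{j\in I_0}e_jw_j=0.$$
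Substituting \eqref{E:bank}, we obtain
$$\sum_ly_l+\sum_{i\in I_+}(b_i+\vp_iw_i)+\Big(\sum_{i\in I_0\cup I_0'}b_i+\sum_{j\in I_0}e_jw_j\Big)=0.$$
Every term of the first two sums is a point of $\Gamma$. By Claim \ref{C:curves} and Lemma \ref{L:bisect}, the expression in the large parentheses equals $\sum_{i\in I_0\cup I_0'}\gamma_i(t_i)$ for some $t_i\in\Delta_0$. We have thus written $0$ as a sum of exactly $N$ points of $\Gamma$.
\end{proof}

We now combine Theorem \ref{T:zero} with the spectral estimate of Lemma \ref{L:spectrum}.

\begin{thm}\label{T:op}
There is a universal constant $C$ with the following property. Let $\pi$ be an irreducible unitary representation of a compact connected group $G$ on an $n$-dimensional space $H$, and let $B_1,\dots,B_k$ be Hermitian operators on $H$. For every $N\geq Ckn^2$ there are $g_1,\dots,g_N\in G$ such that
$$\frac1N\sum_{i=1}^N\pi(g_i)B_l\pi(g_i)^*=\frac{\tr B_l}n\,I\quad\textrm{for all }l\leq k.$$
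\end{thm}

\begin{proof}
We may assume that $n\geq2$, and we may replace $G$ by the compact connected Lie group $\pi(G)$. Let $V$ and the inner product on $\g$ be as in Lemma \ref{L:spectrum}. By Schur's lemma, $V^k$ has no nonzero fixed vectors. Its Casimir eigenvalues are those of $V$, each repeated $k$ times. Apply Theorem \ref{T:zero} with $\alpha=1/8$ to the vector $v=(B_l-\frac{\tr B_l}nI)_{l\leq k}\in V^k$. This proves the theorem with $C=C_1C_{1/8}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Apply Theorem \ref{T:op} with $k=1$ and $B_1=\la\cdot,\psi\ra\psi$. Evaluating the resulting identity as a quadratic form at $x\in H$ gives \eqref{E:tight}.
\end{proof}

\end{document}
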